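# Sharp Chebyshev criteria for limit cycles of Abel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Tian and Zhao proved that $x'=A(t)x^3+B(t)x^2$ has at most two non-zero limit cycles when $A,B$ lie in the span of a three-dimensional extended Chebyshev system. We extend this theorem to integrable coefficients, to general nonlinearities, to all equations $x'=Ax^p+Bx^q$ with $p>q\ge2$, and to equations with a linear term. All the bounds are sharp. We also answer their question on higher dimensions in the negative: a single four-dimensional extended Chebyshev system can carry arbitrarily many limit cycles. Finally, for periodic coefficients without common zeros, we determine exactly which sign patterns of the functions $\lambda A+\mu B$ bound the number of limit cycles.

## 1. Introduction

A solution of a scalar equation on $[0,T]$ is *closed* if $x(0)=x(T)$. A *limit cycle* is an isolated closed solution. Its *multiplicity* is the order of the corresponding zero of $P-\mathrm{id}$, where $P$ is the Poincaré map. Coefficients belong to $L^1(0,T)$ and are extended periodically, so the time origin may be shifted. A system of $k$ functions is *ET* (extended Chebyshev) on a set if every non-trivial linear combination has at most $k-1$ zeros there, counted with multiplicity.

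### Known results

Lins Neto [LN] showed that
$$x'=A(t)x^3+B(t)x^2 \tag{1}$$
can have arbitrarily many limit cycles. Álvarez, Gasull and Giacomini [AGG] proved that there is at most one non-zero limit cycle under the following condition.

**(S0)** $\lambda A+\mu B\ge0$ a.e. for some $(\lambda,\mu)\ne(0,0)$.

Yu, Huang and Liu [YHL] obtained the sharp bound two for trigonometric coefficients of degree one. The strongest criterion we know of is due to Huang, Tian and Zhao [HTZ]. It gives the bound two, with multiplicity, when $A,B\in\operatorname{span}(f_0,f_1,f_2)$, where the $f_i$ are continuous on $[0,T]$, form a $C^2$ ET-system on $[0,T)$, and $f_0>0$. They ask whether an ET-system $(f_0,\dots,f_n)$ always gives a bound depending only on $n$, and single out $n=3$.

For other exponents, or with a linear term, the standard upper bounds assume that a coefficient or a combination of coefficients has constant sign [GL, GG, AGG]. Let $\mathcal H_{p,q}(n,m)$ be the maximal number of limit cycles, including $x=0$, of $x'=Ax^p+Bx^q$ with trigonometric coefficients of degrees $n,m$. Lower bounds are given in [HTV, LH]. To our knowledge, $\mathcal H_{p,q}(1,1)$ with $p>q\ge2$ was known only for $(p,q)=(3,2)$.

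### New results

A function has *at most two sign changes* if there are no four sets $S_1<S_2<S_3<S_4$ of positive measure in $[0,T]$ on which it takes alternating strict signs. This property is invariant under shifts of the time origin. The hypothesis of [HTZ] implies the following condition.

**(S2)** Every combination $\lambda A+\mu B$ has at most two sign changes.

**Theorem 1.** *Let $U\subset\mathbb R$ be open, not necessarily connected. Let $f,g\in C^\infty(U)$ and $h=f'g-fg'$, and suppose that $(g)$, $(g,f)$ and $(g,f,h)$ are ET on $U$. If $A,B\in L^1$ satisfy (S2), then*
$$x'=A(t)f(x)+B(t)g(x) \tag{2}$$
*has at most two closed solutions in $U$, counted with multiplicity. The only exception is when $A,B$ are linearly dependent and have mean zero. In that case every solution defined on $[0,T]$ is closed.*

The upper bound of [HTZ] follows by taking $f=x^3$, $g=x^2$ and $U=\mathbb R\setminus\{0\}$.

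**Theorem 2.** *Let $p>q\ge2$ be integers and assume (S2). The number of non-zero limit cycles of $x'=Ax^p+Bx^q$, counted with multiplicity, is at most*
$$N(p,q)=\begin{cases}2,&p\text{ odd},\ q\text{ even},\\ 3,&p\text{ even},\\ 4,&p,q\text{ odd}.\end{cases}$$
*The bound is attained in every three-dimensional space $V\subset L^1$ whose elements have at most two sign changes and do not all have mean zero. In particular, $\mathcal H_{p,q}(1,1)=N(p,q)+1$.*

Next we add a linear term. For real $p>q>1$ consider
$$x'=A(t)x^p+B(t)x^q+C(t)x,\qquad \Gamma(t)=\int_0^tC, \tag{3}$$
under the following condition.

**(R)** After a shift of the time origin, $A>0$ a.e. on $(0,t_1)$ and $A<0$ a.e. on $(t_1,T)$, for some $t_1\in(0,T)$. Up to a null set, $e^{-(p-q)\Gamma}B/A$ is nondecreasing on both intervals or nonincreasing on both.

For smooth periodic coefficients, (R) holds if $A$ has exactly two zeros per period, both simple, and $AB'-A'B-(p-q)ABC$ does not change sign. For $C=0$ and $A\neq0$ a.e., Lemma 6 below shows that (R) covers every case of (S2) not already covered by (S0).

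**Theorem 3.** *Under (R), equation (3) has at most three positive limit cycles, counted with multiplicity. For $(p,q)=(3,2)$ it has at most three non-zero limit cycles in total, counted with multiplicity. Both bounds are sharp.*

The next theorem answers the question of [HTZ].

**Theorem 4.** *For every $n\ge3$ there is a $C^\infty$ ET-system $(f_0,\dots,f_n)$ on $[-1,1]$, with $f_0=1$ and arbitrarily $C^n$-close to $(1,t,\dots,t^n)$, such that the number of limit cycles of (1) is unbounded as $A,B$ range over its span.*

Finally we prove a converse to the two criteria.

**Theorem 5.** *Let $A,B$ be continuous, $T$-periodic and without common zeros. Let $\mathcal N$ be the supremum, over smooth positive $T$-periodic weights $\omega$, of the number of non-zero limit cycles of $x'=\omega(t)(Ax^3+Bx^2)$. Then:*

1. *$\mathcal N\le1$ if (S0) holds;*
2. *$\mathcal N=2$ if (S2) holds and (S0) fails;*
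3. *$\mathcal N=\infty$ in all other cases.*

A weight changes neither the zeros and signs of $\lambda A+\mu B$ nor the sign of the Wronskian of $A,B$. So, for such pairs, no condition on these data gives a finite bound beyond (S0) and (S2).

The idea behind the upper bounds is to treat several closed solutions together as one closed curve. We show that a plane projection of this curve consists of two arcs that do not cross, and that this prevents one more solution from closing. A comparison of the two branches of a single non-hyperbolic solution was used in [YHL, HTZ] to bound its multiplicity. Our proofs do not use the results of those papers.

## 2. Tools

### The direction of $(A,B)$

**Lemma 6.** *Suppose that (S2) holds and (S0) fails. Then there are $\sigma=\pm1$, $r\ge0$ and a nondecreasing function $\theta$ with $\theta(T)-\theta(0)\le2\pi$ such that $(A,\sigma B)=r(\cos\theta,\sin\theta)$ a.e.*

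*Proof.* Let $L$ be the set of Lebesgue points of $v=(A,B)$ in $(0,T)$ at which $v\ne0$. By (S2), no linear functional of $v$ takes alternating strict signs at four points of $L$. Since (S0) fails, compactness of the circle gives a finite set $L_0\subset L$ such that $v(L_0)$ lies in no closed half-plane bounded by a line through $0$.

Take a finite set $\{t_1<\dots<t_n\}\subset L$ containing $L_0$. Join the directions of $v(t_1),\dots,v(t_n),v(t_1)$ by shortest arcs of the unit circle, of lengths $\delta_i$. As in Crofton's formula, a random line through $0$ separates the ends of the $i$-th arc with probability $\delta_i/\pi$. Almost surely it does so for at most two arcs. Hence $\sum\delta_i\le2\pi$.

A closed path of degree zero and length at most $2\pi$ lies in a closed half-circle, which is excluded. So our path is monotone and has degree $\sigma=\pm1$. Since $v(L_0)$ contains three distinct directions, $\sigma$ is independent of the finite set. For the same reason the monotone lifts, normalized at one point of $L_0$, are compatible. They define $\theta$ on $L$, and we extend it monotonically. ∎

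In this situation we use $\int_0^t r$ as the new time, so that $r=1$. We then shift the origin so that $-\pi/2\le\theta<3\pi/2$. This preserves the closed solutions, their multiplicities, and the integrals of $A$ and $B$. Now $[0,T]$ consists of consecutive intervals $I_0,I_+,I_1,I_-$, where $I_0$ and $I_1$ may be points, and
$$\begin{gathered}A=0,\ \sigma B=-1\text{ on }I_0;\qquad A=0,\ \sigma B=1\text{ on }I_1;\\ \pm A>0\text{ and }\sigma B/A\text{ is nondecreasing on }I_\pm .\end{gathered} \tag{4}$$

The next lemma extends the criterion of [AGG].

**Lemma 7.** *Suppose that $(g,f)$ is ET on $U$ and (S0) holds. Outside the exceptional case of Theorem 1, equation (2) has at most one closed solution, counted with multiplicity.*

*Proof.* Write $Af+Bg=a(t)Z(x)+d(t)W(x)$, where $(Z,W)$ is a basis of $\operatorname{span}(f,g)$ and $d\ge0$.

If $d=0$ a.e., then $P$ is the flow of $Z$ at time $\int_0^Ta$. When this integral vanishes, we are in the exceptional case. Otherwise the closed solutions are the zeros of $Z$. There is at most one, and it is hyperbolic.

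Now let $d\not\equiv0$. If $Z(x_*)=0$, then $W(x_*)\neq0$ by the ET property. A closed solution meeting $x_*$ would satisfy $(x-x_*)'=k(t)(x-x_*)+d(t)W(x_*)$ with $k\in L^1$. Integrating over one period from the meeting time gives a contradiction. So $Z\ne0$ along every closed solution, and near its initial value
$$\int_\xi^{P(\xi)}\frac{dx}{Z(x)}=\int_0^Ta\,dt+\int_0^Td(t)\,\frac WZ\big(x(t,\xi)\big)\,dt .$$
On $\{Z\ne0\}$ the function $W/Z$ is injective and has non-zero derivative. Subtracting the identities for two distinct closed solutions therefore gives a contradiction. Differentiating in $\xi$ gives $P'(\xi)\ne1$ at a closed solution. ∎

### Two arcs

**Lemma 8.** *Let $(u,w)$ be an absolutely continuous closed curve in an open convex set $O\subset\mathbb R^2$, parametrized by consecutive intervals $I_0,I_+,I_1,I_-$. Assume the following.*

- *$\pm u'>0$ a.e. on $I_\pm$, and $u$ is constant on $I_0$ and on $I_1$.*
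- *$w$ is nonincreasing on $I_0$ and nondecreasing on $I_1$.*
- *$w'=G(u,w,J(t))\,u'$ a.e. on $I_\pm$. Here $J$ takes values in an open interval $\Lambda$ and is nondecreasing on the interior of each $I_\pm$, and $G\in C^1(O\times\Lambda)$ is strictly increasing in its last variable.*

*Write the arcs over $I_\pm$ as graphs $w=w^\pm(u)$, $u_{\min}\le u\le u_{\max}$.*

*(a) We have $w^+\le w^-$. If $w^+\equiv w^-$, then $J$ equals one and the same constant on both interiors, and $w$ is constant on $I_0$ and on $I_1$.*

*(b) Suppose also that $(u,w,z)$ is an absolutely continuous closed curve in an open convex set $O'\subset\mathbb R^3$, and that $z'=\Phi(u,w,z)u'$, where $\Phi\in C^1(O')$ and $\Phi_w$ never vanishes. Then $w^+\equiv w^-$.*

*Proof.* (a) Since $u'\ne0$ a.e. on $I_\pm$, the inverse functions, and hence $w^\pm$, are absolutely continuous. Let $J^\pm(u)$ be the values of $J$ on the two arcs. Then $J^+$ is nondecreasing and $J^-$ is nonincreasing. Consequently the compact intervals with endpoints $J^+(u),J^-(u)$ meet pairwise, and so have a common point $j\in\Lambda$. There is thus $u_*\in[u_{\min},u_{\max}]$ with
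$$J^+\le j\le J^-\ \text{ for }u<u_*,\qquad J^-\le j\le J^+\ \text{ for }u>u_*.$$

The difference $D=w^+-w^-$ satisfies $dD/du=kD+e$, where $k$ is bounded and
$$e=\big[G(u,w^+,J^+)-G(u,w^+,j)\big]+\big[G(u,w^-,j)-G(u,w^-,J^-)\big].$$
Both brackets are $\le0$ before $u_*$ and $\ge0$ after it. So $D\exp(-\int k)$ is nonincreasing before $u_*$ and nondecreasing after it. The hypotheses on $I_0,I_1$ give $D\le0$ at both ends. Hence $D\le0$ throughout.

If $D\equiv0$, both brackets vanish a.e., so $J^\pm\equiv j$. Also $w$ has no net change on $I_0$ or $I_1$, so it is constant there.

(b) The difference $D_1=z^+-z^-$ vanishes at both ends. Integrating the gradient of $\Phi$ along the segments joining the two arcs gives $dD_1/du=k_1D_1+k_2D$, with $k_1,k_2$ continuous and $k_2$ nowhere zero. Thus $\int e^{-\int k_1}k_2D\,du=0$. Since $D\le0$, we get $D\equiv0$. ∎

### Coordinates for several solutions

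Let $g\neq0$ on $U$. Fix a primitive $y$ of $1/g$, and write $\varphi=f/g$ and $\dot k=gk'$ for functions $k$ of $x$.

Fix *nodes* $\xi_0,\dots,\xi_n\in U$, with repetitions allowed. In each component of $U$ take the convex hull of the nodes it contains, and let $K$ be the union of these hulls. A *configuration* is a smooth map $\chi$ defined near $K$, with $\chi'>0$, that sends each hull into its own component of $U$. For a smooth function $k$ put
$$k_j=(k\circ\chi)[\xi_0,\dots,\xi_j],$$
where the brackets denote the divided difference.

The only constraints on $y\circ\chi$ are that its values lie in prescribed open intervals and that its derivative has prescribed signs. Hence the vectors $(y_0,\dots,y_n)$ fill an open convex set $\Omega$. Such a vector determines the Hermite data of $\chi$ at the nodes. So $k_j$ is a smooth function of $y_0,\dots,y_j$. Varying $y_0$ alone adds a constant to $y\circ\chi$, and therefore
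$$\partial k_j/\partial y_0=\dot k_j .$$

If $(1,k^1,\dots,k^m)$ is ET on the union of the components containing $\xi_0,\dots,\xi_m$, then
$$\det(k^i_j)_{1\le i,j\le m}\ne0\quad\text{on }\Omega. \tag{5}$$
Indeed, otherwise a non-trivial combination of $1,k^1,\dots,k^m$ would vanish at $\chi(\xi_0),\dots,\chi(\xi_m)$, with multiplicities.

Suppose the nodes are initial values of closed solutions of (2), each repeated at most as often as its multiplicity. Solutions starting in $K$ are trapped between closed ones, so the flow $\chi_t=x(t,\cdot)$ is a configuration for every $t\in[0,T]$. It traces a *closed* curve in $\Omega$, with
$$y_0'=B+A\varphi_0,\qquad y_j'=A\varphi_j\quad(j\ge1). \tag{6}$$

## 3. The upper bounds in Theorems 1 and 2

*Proof of Theorem 1.* By Lemma 7 we may assume that (S0) fails, and hence that (4) holds. The systems $(1,\varphi)$ and $(1,\varphi,\dot\varphi)=(g,f,h)/g$ are ET on $U$.

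Take two closed solutions, counted with multiplicity, with nodes $\xi_0,\xi_1$. By (5), $\varphi_1$ has constant sign on $\Omega$. Put $u=(\operatorname{sgn}\varphi_1)y_1$ and $w=\sigma y_0$. By (4) and (6), Lemma 8 applies with
$$J=\sigma B/A,\qquad G=(J+\sigma\varphi_0)/|\varphi_1| .$$
If $w^+\equiv w^-$, then $\sigma B=jA$ a.e. for a constant $j$, and (S0) would hold. Therefore
$$w^+\le w^-,\qquad w^+\not\equiv w^-. \tag{7}$$

Suppose there is a third node $\xi_2$. Then $z=y_2$ satisfies $z'=\Phi u'$ with $\Phi=\varphi_2/|\varphi_1|$. By (5),
$$\Phi_w=\pm\frac{\varphi_1\dot\varphi_2-\varphi_2\dot\varphi_1}{\varphi_1^2}\neq0 .$$
Lemma 8(b) now contradicts (7). ∎

*Upper bound in Theorem 2.* Here $(g,f,h)=x^q\big(1,\,x^{p-q},\,(p-q)x^{p-1}\big)$. By Descartes' rule of signs, Theorem 1 applies on each half-line. This gives the bound $4$.

If $p$ is odd and $q$ is even, the exponents $0<p-q<p-1$ alternate in parity. Descartes' rule, applied to $x$ and $-x$, shows that the ET hypotheses hold on all of $\mathbb R\setminus\{0\}$. This gives the bound $2$.

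It remains to show that two positive and two negative limit cycles force $p$ to be odd. By Lemma 7, (S0) fails in this situation. Apply the preceding proof to the two positive cycles. Here $\varphi=x^{p-q}$ and $\varphi_1>0$, and (6) gives
$$\int_0^TA\,dt=\oint\frac{du}{\varphi_1},\qquad \int_0^TB\,dt=-\oint\frac{\varphi_0}{\varphi_1}\,du .$$
Both $\dot\varphi=(p-q)x^{p-1}$ and $\dot\varphi/\varphi=(p-q)x^{q-1}$ have positive derivative. Hence $\dot\varphi_1>0$ and
$$\varphi_0\dot\varphi_1-\dot\varphi_0\varphi_1=\varphi_0\,\varphi(\chi(\xi_1))\,(\dot\varphi/\varphi)_1>0.$$
So $1/\varphi_1$ and $\varphi_0/\varphi_1$ are strictly decreasing in $y_0$. By (7),
$$\sigma\int_0^TA\,dt>0>\sigma\int_0^TB\,dt. \tag{8}$$

The substitution $x\mapsto-x$ replaces $(A,B,\sigma)$ by $\big((-1)^{p-1}A,\,(-1)^{q-1}B,\,(-1)^{p+q}\sigma\big)$. Applying (8) to the two negative cycles gives $(-1)^{p-1}\sigma\int_0^TB<0$. Hence $p$ is odd. ∎

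## 4. The upper bounds in Theorem 3

Take $g=x^q$, $\varphi=x^{p-q}$ and $y=x^{1-q}/(1-q)$. Let $U=(0,\infty)$, or $U=\mathbb R\setminus\{0\}$ when $(p,q)=(3,2)$. The systems $(1,y,\varphi)$ and $(1,y,\varphi,\dot\varphi)$ are ET on $U$. In the first case they consist of distinct powers. In the second they span $x^{-1}$ times the polynomials of degree at most $2$ and at most $3$.

The substitution $X=e^{-\Gamma}x$ gives
$$X'=\tilde A(t)\,g(X)\big(\varphi(X)-c(t)\big),\qquad \tilde A=e^{(p-1)\Gamma}A,\quad c=-e^{-(p-q)\Gamma}B/A. \tag{9}$$
Closed solutions become solutions with $X(T)=e^{-\Gamma(T)}X(0)$. By (R), we may take $c$ monotone, in the same sense, on $I_+=(0,t_1)$ and $I_-=(t_1,T)$.

Suppose there are four limit cycles in $U$, counted with multiplicity, with nodes $\xi_0,\dots,\xi_3$. For $(p,q)=(3,2)$ the substitution $x\mapsto-x$ preserves (R). So there are only two cases:

- **Case I:** $0<\xi_0\le\xi_1\le\xi_2$.
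- **Case II:** $(p,q)=(3,2)$ and $\xi_2<0<\xi_0\le\xi_1$.

In both cases $y_1>0$. For $\mu>0$, replacing $\chi$ by $\mu\chi$ multiplies every $y_j$ by $\mu^{1-q}$ and every $\varphi_j$ by $\mu^{p-q}$. Hence, along the flow $\chi_t$ of (9), the point
$$(u,w,z)=(y_2,y_0,y_3)/y_1$$
traces a closed curve in the open convex set $O'=\{(u,w,z):(w,1,u,z)\in\Omega\}$. It satisfies
$$y_1u'=\tilde A\Delta,\qquad y_1w'=\tilde A(\varphi_0-w\varphi_1-c),\qquad y_1z'=\tilde A(\varphi_3-z\varphi_1), \tag{10}$$
where $\Delta=\varphi_2-u\varphi_1$ never vanishes, by (5).

Thus $z'=\Phi u'$ with the scale-invariant function $\Phi=(\varphi_3-z\varphi_1)/\Delta$. On the slice $y_1=1$, (5) gives
$$\Phi_w=\Delta^{-2}\det\begin{pmatrix}1&u&z\\ \varphi_1&\varphi_2&\varphi_3\\ \dot\varphi_1&\dot\varphi_2&\dot\varphi_3\end{pmatrix}\ne0 .$$
To apply Lemma 8 we need a scale-invariant substitute for $c(t)$ that is still monotone.

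**Lemma 9.** *In both cases there is a $C^1$ function $\Psi(\chi,c)$ of $(y_0,y_1,y_2)$ and $c\in\mathbb R$ such that:*

*(a) $\Psi(\mu\chi,\mu^{p-q}c)=\Psi(\chi,c)$ for $\mu>0$;*

*(b) for fixed $c$, $\Psi$ is constant when $\chi$ is moved by the flow of $g(\varphi-c)$;*

*(c) $\partial_c\Psi$ never vanishes, and the range $\Lambda$ of $c\mapsto\Psi(\chi,c)$ is independent of $\chi$.*

*Proof in Case I.* Put $F(s)=(p-q)|s|^m$ with $m=(p-1)/(p-q)>1$, so that $\dot\varphi=F(\varphi)$. For $s>0$, the divided difference $F[s,c]$ and all its $s$-derivatives are $C^1$ in $(s,c)$. Strict convexity gives $\partial_cF[s,c]>0$. Moreover $F[s,c]\to\pm\infty$ as $c\to\pm\infty$, locally uniformly in $s$.

Define $E=E(x;c)$ for $x>0$ by
$$\ddot E=-F[\varphi,c]\,\dot E,\qquad E(1)=0,\quad \dot E(1)=1,$$
and set $\Psi=E_2/E_1$. This is well defined because $\dot E>0$.

Since $(p-q)(m-1)=q-1$, the function $E(\mu x;\mu^{p-q}c)$ solves the same differential equation as $E(x;c)$. So it is an affine function of $E(x;c)$, which proves (a).

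The dot derivative of $(\varphi-c)\dot E$ is $F(c)\dot E$. Hence $(\varphi-c)\dot E=F(c)E+\mathrm{const}$. The flow therefore multiplies $E_1$ and $E_2$ by the same factor, which proves (b).

The dot derivative of $\partial_c\log\dot E$ is $-\partial_cF[\varphi,c]<0$. By Rolle's theorem, $(1,E,\partial_cE)$ is ET on $(0,\infty)$. Then (5) gives $\partial_c\Psi\ne0$.

Finally, the logarithmic derivative of $(E\circ\chi)'$ tends to $\mp\infty$ uniformly on $[\xi_0,\xi_2]$ as $c\to\pm\infty$. If $\xi_0=\xi_2$, then $\Psi$ is half of this logarithmic derivative, and $\Lambda=\mathbb R$. Otherwise $1+(\xi_2-\xi_0)\Psi$ is the ratio of the means of $(E\circ\chi)'$ over $[\xi_1,\xi_2]$ and $[\xi_0,\xi_1]$, where the mean over a point is the value there. This ratio tends to $0$ and to $\infty$. So $\Lambda=(-1/(\xi_2-\xi_0),\infty)$.

*Proof in Case II.* Put $E(x)=(1-c/x)e^{c/x}$. Then
$$E'(x)=c^2x^{-3}e^{c/x},\qquad x^2(x-c)E'(x)=c^2E(x).$$
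Write $x_i=\chi(\xi_i)$, so that $x_2<0<x_0\le x_1$. We have $E_1=c^2Q$, where $Q>0$ is the mean of $\chi'\chi^{-3}e^{c/\chi}$ over $[\xi_0,\xi_1]$. Define
$$\Psi=c\sqrt{Q/E(x_*)},\qquad x_*=\begin{cases}x_2,&c\ge0,\\ x_1,&c<0.\end{cases}$$
Here $E(x_*)>0$. Since $E=1+O(c^2)$, the function $\Psi$ is $C^1$, and $\partial_c\Psi=\sqrt Q>0$ at $c=0$. Properties (a) and (b) follow from $\Psi^2=E_1/E(x_*)$: the function $E$ is invariant under $(x,c)\mapsto(\mu x,\mu c)$, and the time-$t$ flow multiplies it by $e^{c^2t}$.

For $c\ne0$,
$$\frac{2\,\partial_c\Psi}{\Psi}=\frac2c+\langle s\rangle+\frac{c}{x_*(x_*-c)}, \tag{11}$$
where $\langle s\rangle$ is the mean of $s$ over $[1/x_1,1/x_0]$ with weight $se^{cs}$. For $c>0$ all three terms are positive. For $c<0$, $\langle s\rangle$ is strictly less than the corresponding mean over $[1/x_1,\infty)$. Since $\int_{1/x_1}^\infty se^{cs}ds=E(x_1)/c^2$, that mean equals
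$$\partial_c\log\frac{E(x_1)}{c^2}=-\frac2c-\frac{c}{x_1(x_1-c)}.$$
So for $c<0$ both (11) and $\Psi$ are negative. Thus $\partial_c\Psi>0$ everywhere.

As $c\to+\infty$, $\Psi\to+\infty$. As $c\to-\infty$ with $\xi_0<\xi_1$,
$$\Psi^2=\frac{1-E(x_0)/E(x_1)}{\xi_1-\xi_0}\to\frac1{\xi_1-\xi_0}.$$
If $\xi_0=\xi_1$, then instead $\Psi^2=c^2\chi'(\xi_0)/\big(x_0^2(x_0-c)\big)\to\infty$. These limits do not depend on $\chi$. ∎

*End of the proof of the upper bounds.* Put $J(t)=\Psi(\chi_t,c(t))$. For $s<t$ in a compact subinterval of $I_\pm$, property (b) gives
$$J(t)-J(s)=\big[\Psi(\chi_t,c(t))-\Psi(\chi_t,c(s))\big]+\int_s^t\partial_{y_0}\Psi(\chi_\tau,c(s))\,\tilde A(\tau)\big(c(s)-c(\tau)\big)\,d\tau .$$
There are positive constants $m_1,m_2$, depending on the subinterval, with the following properties. The bracket has absolute value at least $m_1|c(t)-c(s)|$. As $c$ is monotone, the integral has absolute value at most $m_2|c(t)-c(s)|\int_s^t|\tilde A|$. So for small $t-s$, the difference $J(t)-J(s)$ has the sign of the bracket. Therefore $J$ is monotone, in the same sense, on $I_+$ and $I_-$. It is constant on one of these intervals only if $c$ is.

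Let $O$ be the projection of $O'$ to the $(u,w)$-plane. By (c), on the slice $y_1=1$ the equation $\Psi=J$ has a $C^1$ solution $c=\hat c(u,w,J)$ on $O\times\Lambda$, strictly monotone in $J$. By (a) and (10),
$$w'=G(u,w,J(t))\,u',\qquad G=(\varphi_0-w\varphi_1-\hat c)/\Delta\ \text{ evaluated on the slice}.$$
After changing the signs of $u$, $J$ and $w$ as needed, Lemma 8 applies with $I_0,I_1$ reduced to points. Parts (b) and (a) of that lemma show that $J$ is one constant on $I_+\cup I_-$.

Hence $c$ is constant on each of $I_\pm$. The two constants agree, because $\chi_t$ is continuous at $t_1$. So $\chi_t$ is the flow of one autonomous field at time $\int_0^t\tilde A$. By (10), $u$ is strictly monotone along that flow, and $u(T)=u(0)$ forces $\int_0^T\tilde A=0$. Thus $X(T)=X(0)$ for all solutions defined on $[0,T]$. As a non-zero closed solution exists, $\Gamma(T)=0$. All these solutions are then closed, so there is no limit cycle. This contradiction proves the upper bounds. ∎

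## 5. Sharpness

In (3) take $A=\varepsilon A_0+\varepsilon^2A_1$, $B=\varepsilon B_0+\varepsilon^2B_1$ and $C=\varepsilon^2C_1$, where $A_0,B_0$ have mean zero. Expanding the solution to second order gives
$$\frac{P(\xi)-\xi}{\varepsilon^2}=\xi\int_0^TC_1+\xi^q\int_0^TB_1+\xi^p\int_0^TA_1-(p-q)\kappa\,\xi^{p+q-1}+O(\varepsilon), \tag{12}$$
locally in the $C^1$ sense for $\xi\neq0$. Here $\kappa=\int_0^TB_0(t)\int_0^tA_0(s)\,ds\,dt$.

If $(A_0,B_0)$ satisfies (S2) but not (S0), then $\kappa\ne0$. Indeed, apply Lemma 8(a) with $u=\int_0^tA_0$, $w=\sigma\int_0^tB_0$ and $G=J$. As in (7), it gives $\oint w\,du<0$, and $\kappa=-\sigma\oint w\,du$.

*Theorem 2.* Let $A_0,B_0$ be a basis of the mean-zero subspace of $V$. This pair satisfies (S2) and not (S0). Take $C_1=0$, and choose $A_1,B_1\in V$ so that the trinomial in (12) has two simple positive zeros. Its coefficients alternate in sign. If $p$ is even, replacing $\xi$ by $-\xi$ leaves exactly one sign change, so there is one simple negative zero. If $p,q$ are odd, there are two by symmetry. For small $\varepsilon$ we get $N(p,q)$ non-zero limit cycles. By analyticity of $P$, the solution $x=0$ is a limit cycle as well.

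*Theorem 3.* Take $T=2\pi$, $A_0=\cos t$ and $B_0=\sin t$. Choose constants $A_1,B_1,C_1$ so that the leading term of (12) has three simple positive zeros. For small $\varepsilon$, the function $A$ has exactly two zeros per period, both simple, and
$$AB'-A'B-(p-q)ABC=\varepsilon^2+O(\varepsilon^3)>0.$$
So (R) holds, and there are three positive limit cycles. ∎

## 6. Proof of Theorem 4

As in [LN], we perturb a centre. For $\zeta\in\mathbb C\setminus[-1,0]$ define, with the principal branch,
$$s=(1+1/\zeta)^{1/8},\qquad M(\zeta)=\zeta^{-1}e^{-s-1/s}\sin s .$$
Since $|\arg s|<\pi/8$ and $\cos\frac\pi8-\sin\frac\pi8>\frac12$,
$$|M(\zeta)|\le|\zeta|^{-1}e^{-(|s|+1/|s|)/2}.$$
So $M$ is bounded and holomorphic, and it vanishes at infinity. Its boundary values on the slit are smooth, and by the exponential decay they are flat at both ends. On $(0,\infty)$ it is real, and it changes sign infinitely often as $\zeta\to0^+$. Cauchy's formula gives
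$$M(\zeta)=\int_0^1\frac{\rho(\tau)}{\zeta+\tau}\,d\tau,\qquad \rho(\tau)=-\tfrac1\pi\operatorname{Im}M(-\tau+i0),$$
where $\rho\in C^\infty[0,1]$ is flat at $0$.

Define $k\in C^\infty[-1,1]$ by $k(t)=2t\rho(t^2)$ for $t\ge0$ and $k(t)=0$ for $t\le0$. Put
$$f_3=t^3+\delta k(t),\qquad f_j=t^j\quad(j\ne3).$$
For small fixed $\delta>0$, the Wronskians of $(f_0,\dots,f_j)$, $j\le n$, are close to non-zero constants. Non-vanishing of all these Wronskians implies that the system is ET on $[-1,1]$ [KS].

Take $A=\varepsilon f_3$ and $B=-2t$. For $Y=1/x$, equation (1) becomes $Y'=2t-\varepsilon f_3/Y$. At $\varepsilon=0$ it has the closed solutions $Y=\zeta+t^2$, $\zeta>0$. For $Y(-1)=\zeta+1$ we obtain, locally uniformly in $\zeta>0$,
$$Y(1)-Y(-1)=-\varepsilon\int_{-1}^1\frac{f_3(t)}{\zeta+t^2}\,dt+O(\varepsilon^2)=-\varepsilon\delta M(\zeta)+O(\varepsilon^2).$$

Given $N$, choose a compact interval in $(0,\infty)$ on which $M$ changes sign $N$ times. For small $\varepsilon\ne0$ the displacement changes sign at least $N$ times there. It is analytic in $\zeta$, so its zeros are isolated. This gives $N$ limit cycles, and the system $(f_j)$ does not depend on $N$. ∎

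## 7. Proof of Theorem 5

Part 1 follows from Lemma 7 with $U=\mathbb R\setminus\{0\}$.

For part 2, Theorem 1 gives $\mathcal N\le2$. Put $v=(A,B)$. The vectors $\int_0^T\omega v$ form a convex cone. Since (S0) fails, it lies in no closed half-plane, so it is all of $\mathbb R^2$. Take $\omega=\varepsilon\omega_0+\varepsilon^2\omega_1$ with $\int_0^T\omega_0v=0$ and with $\int_0^T\omega_1v$ chosen as in Section 5. Then (12) gives two non-zero limit cycles.

For part 3, write $v=|v|(\cos\theta,\sin\theta)$ with $\theta$ continuous and $\theta(t+T)=\theta(t)+2\pi\nu$. Using $x\mapsto-x$, we may assume $\nu\ge0$.

Let $Z_\vartheta=x^3\cos\vartheta+x^2\sin\vartheta$. A *word* is the map obtained by following the flows of $Z_{\vartheta_1},\dots,Z_{\vartheta_n}$ in turn, for positive times. It is *admissible* if $v$ takes these directions at some times $t_1<\dots<t_n<t_1+T$.

Let $\omega$ be a small constant plus narrow bumps of suitable masses at the $t_i$. By continuous dependence, the Poincaré map based just before $t_1$ then approximates the word uniformly on compact subsets of its domain. Poincaré maps are analytic. So it suffices to find, for each $N$, an admissible word $W$ such that $W-\mathrm{id}$ changes sign $N$ times on a compact interval of its domain that does not contain $0$.

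**Case 1: $\theta$ is not nondecreasing.** There is an open interval $\Theta$, of length less than $\pi$, such that within one period $\theta$ first crosses $\Theta$ upwards and then crosses $\Theta+\pi$ downwards, modulo $2\pi$:

- If $\nu=0$, then $\max\theta-\min\theta>\pi$ because (S0) fails. Take $\Theta\subset(\min\theta,\max\theta-\pi)$.
- If $\nu\ge1$, choose $s<t<s+T$ with $\theta(s)>\theta(t)$, and take $\Theta\subset(\theta(t)+\pi,\theta(s)+\pi)$. The two crossings occur on $[t,s+T]$ and $[s+T,t+T]$.

Since $Z_{\vartheta+\pi}=-Z_\vartheta$, the word $W_2^{-1}\circ W_1$ is admissible whenever $W_1$ and $W_2$ have increasing directions in $\Theta$.

Fix $0<\eta_0<\dots<\eta_N$, and let words act on $\eta=(\eta_i)\in\mathbb R^{N+1}$ coordinatewise. We use only times so short that all the words involved are defined on $[\eta_0,\eta_N]$. We claim that the images of $\eta$ under words with increasing directions in $\Theta$ contain an open set. The proof is Krener's accessibility argument [Kr].

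The Lie algebra generated by $x^2\partial_x$ and $x^3\partial_x$ contains every $x^j\partial_x$ with $j\ge2$. So it has full rank at every point with distinct positive coordinates. Suppose a $d$-dimensional submanifold $\Sigma$, with $d\le N$, is reached using directions $\vartheta_1<\dots<\vartheta_d$ in $\Theta$. We start with $\Sigma=\{\eta\}$. The two generators cannot both be tangent to $\Sigma$ everywhere. So at some point of $\Sigma$ at most one $Z_\vartheta$, $\vartheta\in\Theta$, is tangent. Choose a non-tangent direction $\vartheta_{d+1}\in\Theta$ larger than the previous ones. Flowing a neighbourhood of that point for short positive times gives a submanifold of dimension $d+1$. Induction proves the claim.

We can therefore choose $W_1,W_2$ so that the numbers $W_1(\eta_i)-W_2(\eta_i)$ alternate in sign. Then $W=W_2^{-1}\circ W_1$ is the required word.

**Case 2: $\theta$ is nondecreasing.** Here $\nu\ge2$, since $\nu=0$ would give (S0) and $\nu=1$ would give (S2). So every word with increasing directions in $[0,4\pi)$ is admissible.

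For $Y=-1/x$, an equation $x'=ax^3+bx^2$ reads $Y'=b-a/Y$. Let $\alpha$ be a bounded odd function on $(-1,1)$ that is nondecreasing on $(0,1)$, and hence also on $(-1,0)$. Let $W_\varepsilon$ be the map obtained by following six arcs:

| Coefficients $(a,b)$ | Time | Direction |
|---|---|---|
| $(1,0)$ | duration $1/2$ | $0$ |
| $(0,1)$ | duration $\varepsilon$ | $\pi/2$ |
| $(-1,0)$ | duration $1/2$ | $\pi$ |
| $(\varepsilon\alpha(s),-1)$ | $0<s<1$ | $3\pi/2+\arctan\varepsilon\alpha(s)$ |
| $(0,1)$ | duration $2-\varepsilon$ | $5\pi/2$ |
| $(\varepsilon\alpha(s),-1)$ | $-1<s<0$ | $7\pi/2+\arctan\varepsilon\alpha(s)$ |

The directions are nondecreasing and lie in $[0,4\pi)$. Approximating $\alpha$ by step functions shows that $W_\varepsilon$ is a locally uniform limit of admissible words.

Start at $Y=\eta>1$. The first three arcs send $\eta$ to $\big((\sqrt{\eta^2-1}+\varepsilon)^2+1\big)^{1/2}$. On the fourth and sixth arcs, $Y=\eta-s+O(\varepsilon)$. Hence $W_\varepsilon(\eta)-\eta=\varepsilon M_\alpha(\eta)+O(\varepsilon^2)$, where
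$$M_\alpha(\eta)=\frac{\sqrt{\eta^2-1}}{\eta}-1-\int_0^1\frac{2s\,\alpha(s)}{\eta^2-s^2}\,ds .$$

The elementary integral
$$\frac2\pi\int_0^1\frac{\sqrt{1-s^2}}{\eta^2-s^2}\,ds=1-\frac{\sqrt{\eta^2-1}}\eta$$
shows that $M_{\alpha_*}\equiv0$ for $\alpha_*(s)=-\sqrt{1-s^2}/(\pi s)$. This function is unbounded, but on $(0,1)$ it satisfies
$$\alpha_*'(s)=\frac1{\pi s^2\sqrt{1-s^2}}\ge\frac1\pi .$$

Fix $1<\eta_0<\dots<\eta_N$. The kernels $2s/(\eta_i^2-s^2)$ are linearly independent, so there is a polynomial $k$ whose integrals against them over $(0,1)$ are $(-1)^i$. Choose $\delta>0$ with $\delta\max_{[0,1]}|k'|<1/\pi$. On $(0,1)$ put
$$\alpha=\max(\alpha_*+\delta k,\,-\ell),$$
which is bounded and nondecreasing. By dominated convergence, $M_\alpha(\eta_i)\to-\delta(-1)^i$ as $\ell\to\infty$. Take $\ell$ large, then $\varepsilon>0$ small, and then an admissible word $W$ close to $W_\varepsilon$. Then $W-\mathrm{id}$ changes sign at least $N$ times. ∎
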